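\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Open addressing with random deletions\\ as a system of ranked servers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hash table with $n$ slots is considered, in which stored keys are never moved and the table is never rebuilt. Each new key ranks the slots by its probe sequence and takes the first vacant one. Insertions of new keys and deletions of uniformly chosen stored keys come in any fixed order, for an arbitrarily long time. The quantity of interest is the expected number of probes of an insertion made when a fraction $\delta$ of the slots is vacant.

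For quadratic probing and double hashing, bounds valid at all loads have been available only without deletions. We prove that, with deletions, the expected number of probes is at most $1+5\delta^{-2}$ under every probing scheme that treats the slots symmetrically. Under quadratic probing it is $O(\delta^{-1}\log^2(e/\delta))$ when $n\ge\delta^{-4}$, which is optimal up to the logarithmic factor. Under double hashing it tends to $\delta^{-1}$ as $n\to\infty$. One step of the proofs resembles a draining argument used for the First-Fit rule in service systems with ranked servers.
\end{abstract}

\section{Introduction}\label{sec-intro}

\subsection{Motivation and main results (informally)}

We study open-addressed hash tables that run for a long time under both insertions and deletions. A key comes with a probe sequence, that is, an ordering of the $n$ slots. It takes the first vacant slot in this ordering and stays there until it is deleted. Keeping keys in place is a common requirement, because it keeps pointers into the table valid \cite{Sanders,Tiny}. The \emph{cost} $C$ of an insertion is the number of slots it examines. We work in the classical average-case model: inserted keys are new, and a deletion removes a uniformly chosen stored key.

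Suppose a fraction $\delta$ of the slots is vacant. If the probe sequences are fully random, then $\E C$ is about $1/\delta$, whatever happened earlier. The schemes used in practice, such as quadratic probing and double hashing, have structured probe sequences, and they create correlations between slots. Without deletions, these correlations have only $n$ operations in which to build up, and even that case was resolved for quadratic probing only in 2026 \cite{Hu}. With deletions there is no limit on the number of operations. The problem we address is whether $\E C$ then remains bounded, uniformly in the table size and in time, and how it depends on $\delta$.

Such a table is a system of ranked servers under the First-Fit rule, in which each customer brings its own ranking. For a ranking common to all customers, Stolyar \cite{Stolyar} controls the highest rank in use by a two-part argument. First-Fit takes a high rank only when all lower ranks are occupied, which is an event about counts. Servers of high rank that were taken earlier are harmless, because they empty at a positive rate.

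When rankings differ, no fixed group of servers can be left to drain. What drains in our proof is a different object, namely the slot in which two tables disagree after one operation has been resampled. An insertion can move this discrepancy but cannot duplicate it, and each deletion has a chance to erase it. Our main contributions are the following.

\begin{itemize}
\item[(i)] We prove a generic result (Theorem~\ref{th-generic}) for all symmetric probing schemes. It bounds the covariance of one slot with the rest of the table, and it gives Gaussian concentration for the number of keys in any fixed set of slots. The constants do not depend on the scheme, on $n$, or on the history. It follows that
\begin{equation}\label{eq-intro-all}
\E C\le 1+5\delta^{-2}\quad\mbox{under every symmetric scheme (Theorem~\ref{th-all}).}
\end{equation}
\item[(ii)] We apply the generic result to the two standard schemes, and obtain
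\begin{align}
\E C&=O\big(\delta^{-1}\log^2(e/\delta)\big) &&\mbox{under quadratic probing (Theorem~\ref{th-quad}),}\label{eq-intro-quad}\\\E C&=\delta^{-1}+O\big(\delta^{-5}n^{-1}\log^2 n\big) &&\mbox{under double hashing (Theorem~\ref{th-double}).}\label{eq-intro-double}
\end{align}
The bound \eqref{eq-intro-quad} assumes $n\ge\delta^{-4}$.
\end{itemize}

\begin{remark}
In \eqref{eq-intro-all}--\eqref{eq-intro-double}, $\delta$ is the vacant fraction at the moment of the insertion. The table may have been completely full at earlier times. Bounds for searches are given in Corollary~\ref{cor-search}.
\end{remark}

\begin{remark}
Sending the nearest idle server to each call is also a First-Fit rule with individual rankings. Corollary~\ref{cor-dispatch} bounds the dispatch distance in such a system, in every dimension and uniformly in the number of servers.
\end{remark}

\subsection{Previous work}

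For tables without deletions, linear probing was analyzed by Knuth \cite{Knuth}. Double hashing was shown to match uniform probing at low loads by Guibas and Szemer\'edi \cite{GS}, and at all fixed loads by Lueker and Molodowitch \cite{LM}. For quadratic probing, Kuszmaul and Xi \cite{KX} proved constant expected cost at loads up to about $0.09$. Guo, Pettie and Wan \cite{GPW} reached load $0.3761$, and $0.3574$ for arbitrary fixed offsets. The closest result to ours is that of Hu, Kuszmaul, Liang, Walzer, Yu and Zhou \cite{Hu}, who proved the bound $\delta^{-(1+o(1))}$ for quadratic probing and state that deletions are not considered. Sequences of insertions alone are a special case of our model. Our claims of novelty concern sequences with deletions.

Much less is known when keys are deleted and never moved. Larson \cite{Larson83} analyzed fully random probe sequences under random insertions and deletions, and \cite{Tiny} cites this as the only known bound for random or linear probing in this setting. Sanders \cite{Sanders} observed bounded costs in simulations of linear probing. He asked for an analysis, and suggested the model of random deletions and new keys that we use. The analyses of linear probing with deletions in \cite{BKK,BK} rebuild the table periodically. The recent study \cite{NR} of SIMD-based tables leaves deletions aside. Arbitrary sequences of deletions and reinsertions, raised in \cite{FKK}, form a different model, which we do not treat.

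The erasure of a discrepancy by deletions resembles the draining argument of \cite[Section 4]{Stolyar}, which credits its simplest form to Aldous \cite{Aldous}. The other ingredients also have precedents. Monotonicity of the occupied set underlies \cite{LM}. That one discrepancy stays a single discrepancy under a greedy rule is the hybrid argument of Gupta and Lewi \cite{GL}. Our covariance decomposition is of Efron--Stein type \cite{Steele}. Concentration has been derived from contractive couplings in \cite{LMc,Ollivier}; what we need in addition is a variance of the order of the size of the observed set, rather than of the whole system. For this we use symmetry, together with a difference inequality in the number of keys, in the spirit of Russo's formula \cite{Russo}.

\subsection{Basic notation}

Logarithms are natural. We write $|A|$ for the size of a set, $\one\{\cdot\}$ for an indicator, $\Z_n$ for the integers modulo $n$, and $\tau(y)$ for the number of divisors of $y$. The letter $K$ stands for an absolute constant, which may change from line to line. Two sets $A,A'$ are \emph{close} if $|A|=|A'|$ and $|A\setminus A'|\le1$.

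\subsection{Layout of the paper}

Section~\ref{sec-model} defines the model and Section~\ref{sec-results} states the results. Section~\ref{sec-generic} contains the generic result and the proof of Theorem~\ref{th-all}. Theorems~\ref{th-quad} and \ref{th-double} are proved in Sections~\ref{sec-quad} and \ref{sec-double}, and the corollaries in Section~\ref{sec-cor}. Section~\ref{sec-discussion} discusses what remains open.

\section{Model}\label{sec-model}

The table is a set $\cn$ of $n\ge2$ slots. A \emph{ranking} is an ordering $h=(h_1,\dots,h_n)$ of all slots, and a \emph{scheme} is a probability distribution on rankings. A scheme is \emph{symmetric} if some group $\Gamma$ of permutations acts transitively on $\cn$, and $(\gamma h_1,\dots,\gamma h_n)$ has the same distribution as $h$ for every $\gamma\in\Gamma$. All schemes in this paper are symmetric. For a set $A\ne\cn$, let $A\oplus h$ be $A$ together with the first slot of $h$ that is not in $A$.

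A \emph{schedule} is a fixed finite word $w_1\cdots w_T$ in the letters $+$ and $-$. Let $m_t$ be the number of pluses minus the number of minuses among its first $t$ letters. We require $0\le m_t\le n$ for all $t$.

Let $S_t$ be the set of occupied slots after step $t$, with $S_0=\emptyset$. If $w_t=+$, a new key draws a ranking $h$ from the scheme, and $S_t=S_{t-1}\oplus h$. If $w_t=-$, a uniformly chosen stored key is removed, so $S_t$ is $S_{t-1}$ without a uniformly chosen element. Each of these draws is independent of the past. Thus $(S_t)$ is a Markov chain and $|S_t|=m_t$. By symmetry,
\begin{equation}\label{eq-marginal}
\pr\{s\in S_t\}=m_t/n\qquad\mbox{for every } s\in\cn .
\end{equation}

One example is the schedule that inserts $m$ keys and then alternates deletions with insertions. Our bounds do not depend on $T$, so they also hold in its steady state. Poisson arrivals with exponential lifetimes are covered by conditioning on the path of the number of keys.

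\section{Main results}\label{sec-results}

Fix a schedule, and write $S=S_T$, $m=m_T$ and $\delta=1-m/n$. In this section we assume $\delta>0$. The cost of the next insertion is
\[
C=\min\{i: h_i\notin S\},
\]
where $h$ is a new ranking, independent of $S$. By \eqref{eq-marginal} we have $\pr\{C\le k\}\le\delta k$. This gives a lower bound for all schemes and schedules:
\begin{equation}\label{eq-lower}
\E C\ge \frac1{2\delta}.
\end{equation}

\begin{definition}[Fixed offsets and quadratic probing]\label{df-quad}
Let $\cn=\Z_n$, and fix an ordering $o_1=0,o_2,\dots,o_n$ of $\Z_n$. The corresponding \emph{fixed-offset} scheme draws $h_1$ uniformly and sets $h_i=h_1+o_i$. Linear probing has $o_i=i-1$. The scheme is called \emph{quadratic probing} if $o_{i+1}=g(i)$ for $0\le i<\lfloor\sqrt n\rfloor$, where either $g(i)=i^2$ or $g(i)=i(i+1)/2$. Its remaining offsets are arbitrary.
\end{definition}

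\begin{definition}[Double hashing]\label{df-double}
Let $n$ be prime and $\cn=\Z_n$. Draw $a\in\Z_n$ and $b\in\Z_n\setminus\{0\}$ uniformly and independently, and set $h_i=a+(i-1)b$.
\end{definition}

These schemes are symmetric, with $\Gamma$ the group of translations. The following classical result serves only as a benchmark.

\begin{prop}[From Section 6.4 of \cite{Knuth}]\label{prop-knuth}
Under linear probing without deletions, if $n\to\infty$ and $m/n\to1-\delta$ with $\delta>0$ fixed, then $\E C\to(1+\delta^{-2})/2$.
\end{prop}

Our first result says that no symmetric scheme and no schedule can do worse by more than a constant factor.

\begin{thm}\label{th-all}
For every symmetric scheme and every schedule,
\[
\pr\{C>k\}\le e^{-\delta^2k/5}\quad\mbox{for all integers } k\ge0,
\qquad\mbox{and}\qquad \E C\le1+5\delta^{-2}.
\]
\end{thm}

For quadratic probing, the lower bound \eqref{eq-lower} is matched up to a logarithmic factor.

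\begin{thm}\label{th-quad}
Under quadratic probing, for every schedule with $n\ge\delta^{-4}$,
\[
\E C\le K\delta^{-1}\log^2(e/\delta).
\]
\end{thm}

For double hashing, we identify the leading term.

\begin{thm}\label{th-double}
Under double hashing, for every schedule,
\[
|\delta\,\E C-1|\le K\delta^{-4}n^{-1}\log^2n .
\]
\end{thm}

The \emph{depth} of a stored key is the cost of its insertion. It is also the number of probes needed to find or delete the key. To stop unsuccessful searches in a fixed-offset table, let each slot $x$ keep a counter of the stored keys with $h_1=x$. A search follows its probe sequence until it has met that many such keys. Each insertion or deletion changes one counter.

\begin{cor}\label{cor-search}
Suppose $m\ge1$, and $m_t\le(1-\delta_0)n$ for all $t$, where $\delta_0>0$. Let $c$ be the largest expected cost of an insertion in the schedule. At time $T$:

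(i) a uniformly chosen stored key has expected depth at most $c$;

(ii) some stored key has depth greater than $k$ with probability at most $ne^{-\delta_0^2k/5}$;

(iii) in a fixed-offset table with counters, a search for a new key reads one counter and examines at most $c$ slots in expectation.
\end{cor}

The last result concerns a lattice version of the hypercube queueing model \cite{Larson74}. There is one server at each integer point of the torus $(\mathbb{R}/N\Z)^d$, so $n=N^d$. Calls arrive at rate $(1-\varepsilon)n$, where $0<\varepsilon<1$, as a Poisson process with independent uniform locations. A call occupies the nearest idle server for an independent exponential time of mean one. It is lost if no server is idle. The system starts empty. Let $R(t)$ be the distance from an independent uniform point to the nearest idle server at time $t$, and let it equal the diameter of the torus if there is none.

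\begin{cor}\label{cor-dispatch}
For each $d\ge1$ there is a constant $K_d$ such that $\E R(t)\le K_d\,\varepsilon^{-2/d}$ for all $N\ge 2$ and all $t$, and in steady state.
\end{cor}

\section{Draining of a single discrepancy}\label{sec-generic}

\begin{thm}\label{th-generic}
Consider any symmetric scheme and any schedule. Let $S=S_T$ and $m=m_T$.

(i) Let $F$ be a function on sets of slots such that $|F(A)-F(A')|\le r$ whenever $A$ and $A'$ are close. Then, for every slot $s$,
\[
\big|\Cov\big(F(S),\one\{s\in S\}\big)\big|\le2r .
\]

(ii) For every set $B$ of $b\ge1$ slots and every $\lambda>0$,
\[
\pr\{|S\cap B|\ge bm/n+\lambda\}\le e^{-\lambda^2/(5b)},\qquad
\pr\{|S\cap B|\le bm/n-\lambda\}\le e^{-\lambda^2/(5b)} .
\]
\end{thm}

The reason is as follows. Resampling one operation creates one discrepancy, and deletions drain it. However long the schedule is, the probabilities that these discrepancies survive to the end add up to at most $2n$. By symmetry, only a fraction $1/n$ of this total concerns a given slot, which gives (i). For (ii), the effect of a discrepancy on a monotone event is at most the effect of one more key, or one fewer. An unlikely event must therefore gain probability geometrically as the number of keys changes.

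We need some notation. For a function $F$ on sets of slots, let $F_t(A)$ be the expected value of $F$ at the final set when steps $t+1,\dots,T$ are applied to $A$. This is defined for every $A$ from which these steps are feasible, meaning that they never insert into a full table or delete from an empty one. For $0\le t\le T$, put
\[
\rho_t=\prod_{u>t,\ w_u=-}\Big(1-\frac1{m_{u-1}}\Big).
\]
This is the probability that a given key, stored after step $t$, is still stored after step $T$.

\begin{lem}\label{lem-coupling}
(a) If $A\subset A'\ne\cn$, then $A\oplus h\subset A'\oplus h$.

(b) Let $A\subset A'$ and $|A'|=|A|+1$, and let steps $t+1,\dots,T$ be feasible from both sets. If $F$ is non-decreasing under inclusion, then $F_t(A)\le F_t(A')$.

(c) Let $A,A'$ be close sets of size $m_t$. The runs of steps $t+1,\dots,T$ from $A$ and from $A'$ can be coupled so that the final sets are close, and are different with probability at most $\rho_t$.

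(d) $\sum_{t=1}^T\rho_t\le2n$.
\end{lem}

\begin{proof}
(a) Let $z$ be the first slot of $h$ outside $A$. All earlier slots are in $A'$. So either $z\in A'$, or $z$ is the first slot of $h$ outside $A'$.

(b) We couple the runs so that the inclusion is preserved. At an insertion, use the same ranking and apply (a). At a deletion, let the current sets be $U$ and $U\cup\{x\}$. Remove a uniform element $y$ of $U$ from the smaller set. From the larger set, remove $x$ with probability $1/(|U|+1)$, and remove $y$ otherwise. Both choices are uniform, and the inclusion still holds.

(c) Once the sets are equal, keep them equal. Otherwise write them as $U\cup\{x\}$ and $U\cup\{x'\}$. At an insertion, use the same ranking $h$. By (a), both new sets contain $U\oplus h$, which has one element fewer than they do. So they are close. At a deletion step $u$, remove $x$ and $x'$ respectively with probability $1/m_{u-1}$, which makes the sets equal. Otherwise remove the same uniform element of $U$ from both.

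(d) The sum of $\rho_t$ over insertion steps is the expected number of keys stored at the end, which is $m\le n$. At a deletion step, $\rho_t-\rho_{t-1}=\rho_t/m_{t-1}\ge\rho_t/n$. The sequence $\rho_t$ is non-decreasing and lies in $[0,1]$, so its sum over deletion steps is at most $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-generic}]
Let $S_t'$ be a conditionally independent copy of $S_t$ given $S_{t-1}$. The sets $S_t$ and $S_t'$ are close. Write $\Delta_tF=F_t(S_t)-F_t(S_t')$. The sequence $F_t(S_t)$ is a martingale with a constant initial value. Summing the conditional covariances of the increments of two such martingales gives
\begin{equation}\label{eq-cov}
\Cov\big(F(S),G(S)\big)=\frac12\sum_{t=1}^T\E\big[\Delta_tF\,\Delta_tG\big].
\end{equation}

\emph{Part (i).} By Lemma~\ref{lem-coupling}(c), $|\Delta_tF|\le r$. Let $G^s(A)=\one\{s\in A\}$. Close sets disagree in at most two slots, so the same lemma gives
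\[
\sum_{s\in\cn}|\Delta_tG^s|\le2\rho_t .
\]
For $\gamma\in\Gamma$ we have $G^{\gamma s}_t(\gamma A)=G^s_t(A)$, and the pair $(\gamma S_t,\gamma S_t')$ has the same distribution as $(S_t,S_t')$. Hence $\E|\Delta_tG^s|$ does not depend on $s$, and it is at most $2\rho_t/n$. By \eqref{eq-cov} and Lemma~\ref{lem-coupling}(d), the covariance is at most $(r/n)\sum_t\rho_t\le2r$ in absolute value.

\emph{Part (ii), upper tail.} Put $a=bm/n+\lambda$. We may assume $a\le b$. Let
\[
G(A)=|A\cap B|,\qquad F(A)=\one\{G(A)\ge a\}.
\]
With the scheme, $B$ and $a$ fixed, let $p(j)$ be the supremum of $\E F(S_T)$ over all schedules that end with $j$ keys. We claim that
\begin{equation}\label{eq-step}
\Big(1+\frac{a-bj/n}{2n}\Big)\,p(j)\le p(j+1)\qquad\mbox{whenever } bj/n<a .
\end{equation}
Such a $j$ is less than $n$. Take a schedule that ends with $j$ keys, and let $P=\E F(S_T)$. We may assume $P>0$, so that $T\ge1$. By \eqref{eq-marginal},
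\begin{equation}\label{eq-cov-lower}
\Cov\big(F(S_T),G(S_T)\big)=\E\big[F(S_T)\,(G(S_T)-bj/n)\big]\ge(a-bj/n)P .
\end{equation}

Let $t_0$ be the last time at which the table is full, with $t_0=0$ if there is no such time. Then $t_0<T$. For $1\le t\le t_0$, every run from a set of size $m_t$ passes through $\cn$ at time $t_0$. Hence $\Delta_tF=0$ for these $t$.

For $t>t_0$, form a new schedule $w^t$ by doubling the letter $w_t$ if it is $+$, and erasing it if it is $-$. Since $m_u\le n-1$ for all $u\ge t$, this is a valid schedule, and it ends with $j+1$ keys. Define a set $\hat S$ as follows.
\begin{itemize}
\item If $w_t=+$, write $S_t=S_{t-1}\oplus h$ and $S_t'=S_{t-1}\oplus h'$, and put $\hat S=S_t\oplus h'$.
\item If $w_t=-$, put $\hat S=S_{t-1}$.
\end{itemize}
The set $\hat S$ has the distribution of the table under $w^t$ just before the letters $w_{t+1}\cdots w_T$ are applied. Hence $\E F_t(\hat S)\le p(j+1)$. It contains both $S_t$ and $S_t'$, where in the first case we use Lemma~\ref{lem-coupling}(a). By Lemma~\ref{lem-coupling}(b), $F_t(\hat S)$ is at least as large as both $F_t(S_t)$ and $F_t(S_t')$. Therefore
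\begin{equation}\label{eq-influence}
\E|\Delta_tF|\le\E\big[2F_t(\hat S)-F_t(S_t)-F_t(S_t')\big]\le2\big(p(j+1)-P\big).
\end{equation}
In particular, $p(j+1)\ge P$. Lemma~\ref{lem-coupling}(c) gives $|\Delta_tG|\le\rho_t$. Combining \eqref{eq-cov}, \eqref{eq-cov-lower}, \eqref{eq-influence} and Lemma~\ref{lem-coupling}(d), we obtain
\[
(a-bj/n)P\le2n\big(p(j+1)-P\big).
\]
Taking the supremum over schedules proves \eqref{eq-step}.

Now apply \eqref{eq-step} with $j=m+i$, for all integers $0\le i<\lambda n/b$. The factors are $1+z_i$, where $z_i=(\lambda-ib/n)/(2n)\in(0,1/2]$. On this interval $\log(1+z)\ge4z/5$. Moreover,
\[
\sum_iz_i\ge\frac1{2n}\int_0^{\lambda n/b}\Big(\lambda-\frac{xb}n\Big)\,dx=\frac{\lambda^2}{4b}.
\]
Since $p(\cdot)\le1$, we conclude that $p(m)\le e^{-\lambda^2/(5b)}$.

\emph{Part (ii), lower tail.} Put $a=bm/n-\lambda$, which we may assume is non-negative. Take $F(A)=\one\{G(A)\le a\}$, and define $p(j)$ as before. Consider a schedule that ends with $j$ keys, where $bj/n>a$, so that $j\ge1$. In place of \eqref{eq-cov-lower} we have $-\Cov(F(S_T),G(S_T))\ge(bj/n-a)P$.

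Let $t_0$ now be the last time at which the table is empty. Again $\Delta_tF=0$ for $1\le t\le t_0$. For $t>t_0$, form $w^t$ by erasing $w_t$ if it is $+$, and doubling it if it is $-$. Since $m_u\ge1$ for all $u\ge t$, this is a valid schedule, and it ends with $j-1$ keys. Define $\hat S$ as follows.
\begin{itemize}
\item If $w_t=+$, put $\hat S=S_{t-1}$.
\item If $w_t=-$, let $y$ and $y'$ be the slots vacated in $S_t$ and $S_t'$. If $y'\ne y$, put $\hat S=S_t\setminus\{y'\}$. If $y'=y$, obtain $\hat S$ by removing a uniform element of $S_t$.
\end{itemize}
In the second case, the element removed from $S_t$ is uniform given $S_{t-1}$ and $y$. So $\hat S$ again has the distribution of the table under $w^t$ just before $w_{t+1}\cdots w_T$. It is contained in both $S_t$ and $S_t'$, and $F$ is non-increasing. Hence \eqref{eq-influence} holds with $p(j-1)$ in place of $p(j+1)$. As before,
\[
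\Big(1+\frac{bj/n-a}{2n}\Big)\,p(j)\le p(j-1).
\]
Applying this with $j=m-i$, for $0\le i<\lambda n/b$, gives the same factors $1+z_i$ and the same bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-all}]
The upper tail in Theorem~\ref{th-generic}(ii), with $\lambda=\delta|B|$, gives
\begin{equation}\label{eq-full}
\pr\{B\subset S\}\le e^{-\delta^2|B|/5}\qquad\mbox{for every } B\subset\cn .
\end{equation}
For $k\le n$, the event $C>k$ means $\{h_1,\dots,h_k\}\subset S$, and $h$ is independent of $S$. For $k>n$ the event is empty. This proves the tail bound. Summing it, we get
\begin{equation}\label{eq-tailsum}
\sum_{k\ge J}\pr\{C>k\}\le(1+5\delta^{-2})\,e^{-\delta^2J/5}\qquad\mbox{for every integer } J\ge0 .
\end{equation}
The case $J=0$ is the bound on $\E C$.
\end{proof}

\section{Proof of Theorem~\ref{th-quad}}\label{sec-quad}

\subsection{Initial steps and general proof structure}

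Put $\Lambda=\log(e/\delta)$, $q_k=\pr\{C>k\}$ and $k_1=\lfloor\delta^{-2}\rfloor$. Then $\delta^{-2}/2\le k_1\le\sqrt n$. For $k\le k_1$, let $Y_k$ be the number of vacant slots among $g(0),\dots,g(k-1)$. We will verify that
\begin{equation}\label{eq-var}
\Var Y_k\le\delta k+K\Lambda^{8/3}(\delta k)^{2/3}\qquad\mbox{for }\delta^{-1}\le k\le k_1 .
\end{equation}

Let us show that this is enough. The distribution of $S$ is translation invariant, so $q_k=\pr\{Y_k=0\}$. Also $\E Y_k=\delta k$. Chebyshev's inequality and \eqref{eq-var} give
\begin{equation}\label{eq-qk}
q_k\le(\delta k)^{-1}+K\Lambda^{8/3}(\delta k)^{-4/3}\qquad\mbox{for } 1\le k\le k_1 .
\end{equation}
(For $k<\delta^{-1}$ this holds trivially.) Let $k_2=\lceil5\delta^{-2}\Lambda\rceil$. We bound $\E C=\sum_{k\ge0}q_k$ by splitting the sum into four ranges.
\begin{itemize}
\item The terms with $k<\Lambda^2/\delta$ add up to at most $1+\Lambda^2/\delta$.
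\item By \eqref{eq-qk}, the terms with $\Lambda^2/\delta\le k\le k_1$ add up to at most
\[
\delta^{-1}(1+\log k_1)+K\delta^{-1}\Lambda^{8/3}(\Lambda^2)^{-1/3}\le K\Lambda^2/\delta .
\]
\item For $k_1<k<k_2$ we have $q_k\le q_{k_1}\le K(\delta+\Lambda^{8/3}\delta^{4/3})\le K\delta$. These terms add up to at most $K\Lambda/\delta$.
\item By \eqref{eq-tailsum}, the terms with $k\ge k_2$ add up to at most $6\delta^{-2}e^{-\Lambda}\le6/\delta$.
\end{itemize}
The total is at most $K\Lambda^2/\delta$. The theorem is thus reduced to \eqref{eq-var}.

The variance of $Y_k$ is a sum of covariances between pairs of slots, in which a difference $x$ is counted as often as it occurs among the offsets. Differences that occur few times are handled by Theorem~\ref{th-generic}(i). Differences that occur many times are rare, and are handled by Theorem~\ref{th-generic}(ii).

\subsection{Two preliminary estimates}

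Put $c(x)=\Cov(\one\{0\notin S\},\one\{x\notin S\})$ for $x\in\Z_n$.

\begin{lem}\label{lem-sparse}
For every $D\subset\Z_n$, we have $\sum_{x\in D}c(x)\le K\delta\sqrt{\Lambda|D|}$.
\end{lem}

\begin{proof}
Assume $D\ne\emptyset$, and let $Z=|D\setminus S|-\delta|D|$. The sum equals $\E[Z\,\one\{0\notin S\}]$. By the lower tail in Theorem~\ref{th-generic}(ii), $\pr\{Z\ge y\}\le e^{-y^2/(5|D|)}$ for $y>0$. Take $\lambda=\sqrt{5|D|\log(1/\delta)}$. Since $(\lambda+y)^2\ge\lambda^2+y^2$ for $y\ge0$,
\[
\E[Z\,\one\{0\notin S\}]\le\delta\lambda+\int_0^\infty\pr\{Z>\lambda+y\}\,dy
\le\delta\lambda+\delta\int_0^\infty e^{-y^2/(5|D|)}\,dy\le\delta\big(\lambda+2\sqrt{|D|}\big).\qedhere
\]
\end{proof}

The second estimate is a standard one, and we recall its short proof.

\begin{lem}\label{lem-divisor}
For $z\ge1$, we have $\sum_{y\le z}\tau(y)^3\le z(1+\log z)^7$.
\end{lem}

\begin{proof}
Let $\tau_8(y)$ be the number of ordered factorizations of $y$ into eight factors. For an integer $a\ge0$,
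\[
(a+1)^3=\prod_{i=1}^a(1+1/i)^3\le\prod_{i=1}^a(1+7/i)=\binom{a+7}{7}.
\]
This says that $\tau^3\le\tau_8$ on prime powers. Both functions are multiplicative, so the inequality holds for all integers. Summing over the eighth factor first gives $\sum_{y\le z}\tau_8(y)\le z(\sum_{i\le z}1/i)^7$.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{th-quad} -- verification of \eqref{eq-var}}

Fix $k$ with $\delta^{-1}\le k\le k_1$. Let $\nu(x)$ be the number of pairs $0\le j<i<k$ with $g(i)-g(j)=x$. These differences are integers in $[1,k^2)$. Since $k^2\le n$, distinct differences are distinct elements of $\Z_n$. By translation invariance,
\begin{equation}\label{eq-var-sum}
\Var Y_k\le\delta k+2\sum_x\nu(x)c(x).
\end{equation}

If $g(i)-g(j)=x$, then $2x$ equals $2(i-j)(i+j)$ or $(i-j)(i+j+1)$, depending on the choice of $g$. In both cases $i-j$ is a divisor of $2x$, and this divisor determines the pair $(i,j)$. Hence $\nu(x)\le\tau(2x)$. Since $k\le\delta^{-2}$, Lemma~\ref{lem-divisor} gives $\sum_x\nu(x)^3\le Kk^2\Lambda^7$. So the sets $D_u=\{x:\nu(x)\ge u\}$ satisfy
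\begin{equation}\label{eq-Du}
|D_u|\le Kk^2\Lambda^7u^{-3}.
\end{equation}

Take $M=\lceil\Lambda^{8/3}(\delta k)^{2/3}\rceil$, and write
\[
\nu(x)=\min\{\nu(x),M\}+\sum_{u>M}\one\{x\in D_u\},
\]
where $u$ runs over integers. The function $F(A)=\sum_{x\in A}\min\{\nu(x),M\}$ differs by at most $M$ on close sets. Theorem~\ref{th-generic}(i) therefore gives
\[
\sum_x\min\{\nu(x),M\}\,c(x)=\Cov\big(F(S),\one\{0\in S\}\big)\le2M .
\]
By Lemma~\ref{lem-sparse} and \eqref{eq-Du},
\[
\sum_{u>M}\sum_{x\in D_u}c(x)\le K\delta k\Lambda^4\sum_{u>M}u^{-3/2}\le K\delta k\Lambda^4M^{-1/2}.
\]
Since $\delta k\ge1$, both bounds are at most $K\Lambda^{8/3}(\delta k)^{2/3}$. Substituting them into \eqref{eq-var-sum} proves \eqref{eq-var}, and with it Theorem~\ref{th-quad}. \qed

\section{Proof of Theorem~\ref{th-double}}\label{sec-double}

\subsection{Initial steps and general proof structure}

Let $J=\lceil10\delta^{-2}\log n\rceil$. By Theorem~\ref{th-all}, \eqref{eq-tailsum} and $\delta\ge1/n$,
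\[
\pr\{C>J\}\le n^{-2},\qquad 0\le\delta\big(\E C-\E\min\{C,J\}\big)\le6\delta^{-1}n^{-2}\le6/n .
\]
It is therefore enough to verify that
\begin{equation}\label{eq-balance}
\big|\delta\,\E\min\{C,J\}-\pr\{C\le J\}\big|\le2J^2/n .
\end{equation}
We will identify the expression inside the absolute value as a covariance, between the state of a slot and the rate at which that slot is probed.

\subsection{Completion of the proof of Theorem~\ref{th-double} -- verification of \eqref{eq-balance}}

For a slot $s$ and a set $A$, define
\[
V_s(A)=n\sum_{i\le\min\{J,n\}}\pr\{h_i=s,\ h_1,\dots,h_{i-1}\in A\}.
\]
Then $\E V_s(S)/n$ is the probability that the next insertion examines $s$ within its first $J$ probes. Likewise, $\E[V_s(S)\one\{s\notin S\}]/n$ is the probability that it takes $s$ within these probes. By symmetry, neither probability depends on $s$. Summing each over $s$ gives
\[
\E V_s(S)=\E\min\{C,J\},\qquad \E\big[V_s(S)\one\{s\notin S\}\big]=\pr\{C\le J\}.
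\]
Together with \eqref{eq-marginal}, this shows that
\begin{equation}\label{eq-identity}
\Cov\big(V_s(S),\one\{s\in S\}\big)=\delta\,\E\min\{C,J\}-\pr\{C\le J\}.
\end{equation}

The function $V_s$ is non-decreasing under inclusion, and adding $s$ to $A$ does not change it. Under double hashing, $\pr\{h_j=x,\ h_i=s\}=1/(n(n-1))$ for $j\ne i$ and $x\ne s$. So adding a slot $x\ne s$ to $A$ increases $V_s(A)$ by at most
\[
n\sum_{j<i\le\min\{J,n\}}\pr\{h_j=x,\ h_i=s\}\le\frac{J^2}{2(n-1)}\le\frac{J^2}n .
\]
If $A$ and $A'$ are close, then both $V_s(A)$ and $V_s(A')$ lie between $V_s(A\cap A')$ and $V_s(A\cap A')+J^2/n$. Theorem~\ref{th-generic}(i) with $r=J^2/n$, applied to \eqref{eq-identity}, gives \eqref{eq-balance}. \qed

\section{Proofs of the corollaries}\label{sec-cor}

\begin{proof}[Proof of Corollary~\ref{cor-search}]
Let $C_t$ be the cost of the insertion at step $t$. Given everything up to that step, the inserted key survives to time $T$ with probability $\rho_t$. Hence, for every non-negative function $\phi$,
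\[
\E\sum_{\mbox{\scriptsize stored keys}}\phi(\mbox{depth})=\sum_{t:\,w_t=+}\rho_t\,\E\phi(C_t),
\qquad\mbox{where}\quad\sum_{t:\,w_t=+}\rho_t=m .
\]
Taking $\phi(i)=i$ proves (i). Taking $\phi(i)=\one\{i>k\}$ and using Theorem~\ref{th-all} proves (ii).

For (iii), a search that starts at $x$ examines as many slots as the largest depth of a stored key with $h_1=x$, or none if there is no such key. This is at most the sum of the depths of these keys. The starting slot of a new key is uniform and independent of the table. So the expected number of examined slots is at most $cm/n\le c$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-dispatch}]
Ranking the servers by their distance from a uniform point is a symmetric scheme, with $\Gamma$ the group of integer translations. Let $Q(t)$ be the number of busy servers. Given the path of $Q$ up to time $t$, the accepted calls have independent uniform locations, and each completion frees a uniformly chosen busy server. So the set of busy servers is conditionally distributed as $S_T$, for the schedule formed by the jumps of $Q$.

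The variable $Q(t)$ is stochastically dominated by a Poisson variable with mean $(1-\varepsilon)n$. The Chernoff bound gives $\pr\{Q(t)>(1-\varepsilon/2)n\}\le e^{-\varepsilon^2n/8}$. By \eqref{eq-full}, all servers of a set $B$ are busy with probability at most
\[
e^{-\varepsilon^2|B|/20}+e^{-\varepsilon^2n/8}\le2e^{-\varepsilon^2|B|/20}.
\]

Let $x$ lie between $\sqrt d$ and the diameter of the torus. Consider the cube of side $x/\sqrt d$ centered at any given point. It is covered by the unit cubes centered at the servers within distance $x$ of that point. So there are at least $(x/\sqrt d)^d$ such servers, and
\[
\pr\{R(t)>x\}\le2\exp\big(-\varepsilon^2(x/\sqrt d)^d/20\big).
\]
Integrating over $x$ gives the bound on $\E R(t)$. The set of busy servers is a finite irreducible Markov chain, so the steady-state bound follows by letting $t\to\infty$.
\end{proof}

\section{Discussion}\label{sec-discussion}

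Under random deletions, no symmetric open addressing scheme needs to move keys or rebuild the table in order to keep its expected insertion cost bounded. The order $\delta^{-2}$ in Theorem~\ref{th-all} is the best possible over all schemes and schedules, by Proposition~\ref{prop-knuth}. Theorem~\ref{th-double} is asymptotically exact. Its proof uses only symmetry and the fact that any two probes form a uniform pair of distinct slots, so it applies to every scheme with these two properties.

For quadratic probing, a gap of order $\log^2(e/\delta)$ remains between \eqref{eq-lower} and Theorem~\ref{th-quad}. We expect the true order to be $1/\delta$, but we have not proved this. Corollary~\ref{cor-dispatch} also leaves a gap, since a union bound gives a lower bound of order only $\varepsilon^{-1/d}$ for large $N$ in steady state. In both cases our argument uses how long a discrepancy lives, and nothing about how far it travels. An estimate of its spreading is a natural route to sharper bounds.

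Finally, two assumptions of the model are essential to the proofs.
\begin{itemize}
\item \emph{Deletions are uniform.} This lets us couple two tables by deleting the same slot from both. If a prescribed key is deleted, such as the oldest one, it may sit in different slots of the two tables. One discrepancy can then turn into several, and Lemma~\ref{lem-coupling}(c) no longer applies.
\item \emph{Inserted keys are new.} This makes the ranking of an inserted key independent of the table. A key that is deleted and later reinserted does not have this property, and our results make no claim about such workloads.
\end{itemize}

\end{document}
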